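\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fN}{\mathfrak N}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\pf}{\noindent{\bf Proof:} }

\title{Unfoldable Cardinals from Indiscernibles of Least Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Villaveces' theorem that the first unfoldable
cardinal lies below the first Ramsey cardinal. The proof chooses a sequence
of indiscernibles whose first term has least rank, and stretches it once. It
needs only the relation $\kappa\to(\omega_1)^{<\omega}_2$. We also give short
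proofs that Ramsey cardinals are unfoldable and of the embedding
characterisation of unfoldability. The level-by-level form of that
characterisation needs a correction at ordinals of countable cofinality.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction.}

\noindent
An elementary extension of a model of set theory is an {\bf end} extension
when it gives no new members to old sets. Such extensions were investigated by
Keisler and Morley [KeMo~68], and by a theorem of Keisler, well-founded ones
characterise weak compactness. Villaveces [Vi~98] asked for arbitrarily high
ones, and arrived at the following notion.

\medskip\noindent
{\bf Definition~\ref{def:unf}:} An inaccessible $\kappa$ is {\bf unfoldable}
if, for each $S\subset V_\kappa$, the structure $(V_\kappa,\in,S)$ has
transitive elementary extensions of arbitrarily large height.

\medskip\noindent
The main results of [Vi~98] locate these cardinals with respect to partition
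properties. Ramsey cardinals are unfoldable (Theorem~1.5 there), and the first
unfoldable is smaller than the first Ramsey (Theorem~3.4). More generally, it
is smaller than any weakly compact $\kappa$ with
$\kappa\to(\omega_1)^{<\omega}_{<\kappa}$ (Theorem~3.5). We reprove the first
of these as Theorem~\ref{thm:ramsey}, and the other two in the following form.

\medskip\noindent
{\bf Theorem~\ref{thm:main}.} If $\kappa\to(\omega_1)^{<\omega}_2$, then there
is an unfoldable cardinal below $\kappa$.

\medskip\noindent
The proof quotes nothing beyond the compactness theorem and the Mostowski
collapse. It uses no clubs, no regressive functions and no ultrafilters, and
it does not need $\kappa$ to be inaccessible.

The statement itself is known. Welch [We~04] obtained a long unfoldable
cardinal below any $\omega$-closed cardinal, which is a stronger result. (We
have seen only the abstract of that article.) Another route goes through
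ultrapowers. By Sharpe and Welch [ShWe~11], an $\omega_1$-Erd\H{o}s cardinal is
a limit of $\omega_1$-iterable cardinals, and by a theorem of Gaifman the
ultrafilters of such cardinals can be iterated through all the ordinals; see
[GiWe~11]. For Ramsey cardinals, iterable ultrafilters come from results of
Mitchell and Kunen, also recalled in [GiWe~11].

Our ingredients have classical sources. Stretching is due to Ehrenfeucht and
Mostowski [EhMo~56] and, for well-founded models, to Silver [Si~71]. Improving
indiscernibles by a minimal choice also goes back to Silver, and it underlies
the work of Baumgartner [Ba~77] and of Jensen (see [Do~82]) on Erd\H{o}s
cardinals. Choosing a counterexample at each level, and carrying witnesses in a
predicate, are both devices of [Vi~98]. What we change is the minimisation. We
allow indiscernible sequences of {\it arbitrary sets}, and minimise the
{\it rank of the first term}. This gives indiscernibility over a whole
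$V_\alpha$ in one step, and a single stretching then shows that this very
$\alpha$ is unfoldable in $V$.

We also treat the other central result of [Vi~98], the characterisation of
unfoldability by embeddings $j:M\to N$ (Theorem~4.1 there,
Theorem~\ref{thm:embed} here). The usual argument codes $M$ by a relation on
$\kappa$, extends the code and collapses it; see [Vi~98], or [DzHa~06] for the
strong version. We read $N$ directly off a predicate, so that there is no
well-foundedness to check. The table compares the proofs.

\begin{center}\small
\begin{tabular}{|p{2.9cm}|p{5.1cm}|p{4.1cm}|}
\hline
Result & In [Vi~98] & Here\\
\hline
An unfoldable below $\kappa$ &
weak compactness, a tree of infinitary theories, remarkability, Fodor's Lemma,
stretching &
one minimal choice, one stretching\\
\hline
Ramseys are unfoldable &
stationarily many weakly compacts, a tree of infinitary theories, stretching &
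one Keisler extension, one stretching\\
\hline
Embeddings &
extend a code for $M$, then collapse it &
evaluate a predicate at $\lambda$\\
\hline
\end{tabular}
\end{center}

\noindent
We do not discuss the comparison of the first unfoldable with the first weakly
compact; on this, see [CGHS~15].

\medskip\noindent
A word on notation. We work in ZFC, and results of [Vi~98] are numbered as in
its arXiv version. For transitive $N$, the height $o(N)$ is the set of ordinals
in $N$. The relation $\kappa\to(\gamma)^{<\omega}_\mu$ says that for every
colouring of the finite subsets of the cardinal $\kappa$ with $\mu$ colours,
there is a set of order type $\gamma$ on whose finite subsets the colour
depends only on the size. A subscript ${<}\kappa$ means that this holds for
all $\mu<\kappa$. An uncountable $\kappa$ is Ramsey if
$\kappa\to(\kappa)^{<\omega}_2$. The letters $a$, $b$ may stand for finite
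tuples.

\section{Unfoldable Cardinals.}

\subsection{Extensions and stretching.}

\noindent
By an {\bf extension} of $(V_\alpha,\in,S)$ we mean a proper elementary
extension $(N,\in,\hat S)$ with $N$ transitive. These are, up to isomorphism,
the non-trivial well-founded end elementary extensions. When $\alpha$ is
inaccessible, every extension has $\alpha$ and $V_\alpha$ as elements, and
finitely many relations on $V_\alpha$ may be coded into the single
predicate~$S$.

\begin{definition}\label{def:unf}
An inaccessible $\kappa$ is {\bf $\lambda$-unfoldable} if, for each
$S\subset V_\kappa$, the structure $(V_\kappa,\in,S)$ has an extension of
height at least $\lambda$. It is {\bf unfoldable} if this holds for all
$\lambda$.
\end{definition}

\noindent
It is well known that inaccessibility comes for free.

\begin{lemma}\label{lem:inacc}
Let $\alpha$ be an infinite ordinal. If every $(V_\alpha,\in,S)$ has an
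extension of height greater than $\alpha$, then $\alpha$ is inaccessible.
\end{lemma}

\pf A largest ordinal of $V_\alpha$ would remain largest in the extension, so
$\alpha$ is a limit. The extension contains $\omega$, so $\alpha>\omega$ by
elementarity. If $\alpha$ is not inaccessible, there is a cofinal map
$S:x\to\alpha$ with $x\in V_\alpha$. Then $\hat S\supset S$ is a function with
the same domain $x$, so $\hat S=S$. But the range of $\hat S$ is cofinal in
$o(N)>\alpha$, a contradiction. \hfill$\Box$

\medskip\noindent
Given a sequence $\langle c_\xi\mid\xi<\omega_1\rangle$ and a finite
$u\subset\omega_1$, let $c_u$ list the $c_\xi$, $\xi\in u$, in the order of
their indices. Write $u<v$ if all elements of $u$ are below all elements of
$v$. The sequence is {\bf indiscernible over $A$} in a structure if, for each
formula $\varphi$ and each tuple $a$ from $A$, the truth value of
$\varphi(a,c_u)$ is the same for all $u$ of the appropriate size. We omit $A$
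when it is empty. All our indiscernible sequences have length $\omega_1$.

\begin{lemma}[Stretching]\label{lem:stretch}
Let $\fB=(B,\in,\dots)$ be a transitive structure with definable Skolem
functions, and let $A\subset B$ be transitive. Let $\langle c_\xi\rangle$ be
an increasing sequence of ordinals, indiscernible over $A$ in $\fB$. Then for
every $\lambda$ there is a transitive structure $\fN$, which includes $A$ and
contains an ordinal $d\geq\lambda$, such that
$$\fN\models\varphi(a,d)\iff\fB\models\varphi(a,c_0)$$
for all formulas $\varphi$ and all tuples $a$ from $A$.
\end{lemma}

\pf Take constants for the elements of $A$, and new constants $d_\eta$ for
$\eta\leq\lambda$. Let $\Sigma$ consist of the sentences $\varphi(a,d_u)$ such
that $\fB\models\varphi(a,c_v)$ when $|v|=|u|$. By indiscernibility and
compactness, $\Sigma$ has a model. Let $\fN$ be the Skolem hull of the
constants in that model.

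Any countably many elements of $\fN$ lie in the hull of
$A\cup\{d_\eta\mid\eta\in Z\}$ for some countable $Z$. Choose an
order-preserving $i:Z\to\omega_1$. Then $d_\eta\mapsto c_{i(\eta)}$ induces an
embedding of this hull into $\fB$ which fixes $A$. It follows that $\fN$ has
no infinite descending membership chain. It also follows that if
$\fN\models x\in y$ with $y\in A$, then $x\in A$: the embedding is injective,
and it sends $x$ to an element of $y\subset A$, which it also fixes.

So the transitive collapse of $\fN$ exists and fixes $A$ pointwise. In the
collapse the $d_\eta$ are increasing ordinals, so $d=d_\lambda$ is at least
$\lambda$. \hfill$\Box_{\ref{lem:stretch}}$

\subsection{Ramsey cardinals are unfoldable.}

\noindent
In this subsection only, we quote two textbook facts. The first is Keisler's
theorem [Ka~03, Theorem~4.5]: $\kappa$ is weakly compact iff every
$(V_\kappa,\in,S)$ has an extension. In particular, unfoldable cardinals are
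weakly compact. The second is that a Ramsey $\kappa$ is weakly compact and
satisfies $\kappa\to(\kappa)^{<\omega}_{<\kappa}$ [Ka~03, \S7].

We shall also use an immediate consequence of elementarity.

\medskip
$(*)$\quad
\begin{minipage}{0.85\textwidth}
Suppose that a formula with parameters in $V_\kappa$ holds in
$(V_\kappa,\in,S)$ of all sufficiently large $\beta<\kappa$. Then in any
extension it holds of every ordinal $\gamma\geq\kappa$.
\end{minipage}

\begin{theorem}\label{thm:ramsey}
If $\kappa$ is weakly compact and $\kappa\to(\omega_1)^{<\omega}_{<\kappa}$,
then $\kappa$ is unfoldable. In particular, Ramsey cardinals are unfoldable.
\end{theorem}

\pf Fix $S\subset V_\kappa$, and let $\fA=(V_\kappa,\in,\lhd,S)$, where $\lhd$
well-orders $V_\kappa$. For $\beta<\kappa$, colour each finite subset of
$\kappa$ by the type over $V_\beta$ of its increasing enumeration. There are
fewer than $\kappa$ colours. So there is an increasing sequence of ordinals
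$G(\beta)\in V_\kappa$ which is indiscernible over $V_\beta$ in $\fA$.

Let $(\fB,\hat G)$ be an extension of $(\fA,G)$. For fixed $\varphi$, $a$ from
$V_\kappa$, and $u,v\subset\omega_1$ of the same finite size, the formula
$$\varphi(a,G(\beta)_u)\leftrightarrow\varphi(a,G(\beta)_v)$$
holds of all large $\beta$. By $(*)$, $\hat G(\kappa)$ is an increasing
sequence of ordinals which is indiscernible over all of $V_\kappa$ in $\fB$.
Apply Lemma~\ref{lem:stretch} with $A=V_\kappa$. The resulting structures
$\fN$ are arbitrarily high, and they satisfy the same formulas with parameters
in $V_\kappa$ as $\fB$ does. Hence $\fA\prec\fN$.
\hfill$\Box_{\ref{thm:ramsey}}$

\section{The First Unfoldable and the First Ramsey.}

\noindent
We come to the main theorem.

\begin{theorem}
If there is a Ramsey cardinal, then the first unfoldable is smaller than the
first Ramsey.
\end{theorem}

\noindent
This is a special case of the next statement, which also contains
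[Vi~98, Theorem~3.5].

\begin{theorem}\label{thm:main}
If $\kappa\to(\omega_1)^{<\omega}_2$, then there is an unfoldable cardinal
below $\kappa$.
\end{theorem}

\noindent
The cardinal will be provided by the following lemma.

\begin{lemma}\label{lem:least}
Let $\kappa$ be an infinite cardinal and $\fA=(V_\kappa,\in,\lhd,F)$, where
$\lhd$ well-orders $V_\kappa$. Suppose that $\fA$ has a non-constant
indiscernible sequence. Then it has an increasing sequence of ordinals
$\langle\alpha_\xi\rangle$ which is indiscernible over $V_{\alpha_0}$.
\end{lemma}

\pf Among all non-constant indiscernible sequences of elements of $V_\kappa$,
choose $\langle c_\xi\rangle$ with $\alpha=\rk(c_0)$ least. We claim that it
is indiscernible over $V_\alpha$.

If not, there are $\varphi$, a tuple $a$ from $V_\alpha$, and $u_0,u_1$ with
$\varphi(a,c_{u_0})\wedge\neg\varphi(a,c_{u_1})$. By comparing both index sets
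with a third one above them, and negating $\varphi$ if necessary, we may
assume that $u_0<u_1$. Continue to an $\omega_1$-sequence $u_0<u_1<u_2<\cdots$
of sets of the same size. For $\xi<\eta$, let $b(\xi,\eta)$ be a tuple $b$
such that
$$\varphi(b,c_{u_\xi})\wedge\neg\varphi(b,c_{u_\eta}).$$
One exists by indiscernibility. We take its entries in the least possible
$V_\beta$, and break ties lexicographically by $\lhd$. Thus $b(\xi,\eta)$ is
uniformly definable from $c_{u_\xi}$ and $c_{u_\eta}$, and the entries of
$b(0,1)$ lie in $V_\alpha$.

Each coordinate of $\langle b(2\xi,2\xi+1)\mid\xi<\omega_1\rangle$ is then an
indiscernible sequence whose first term has rank less than $\alpha$. By
minimality, it is constant. So $b(0,1)=b(2,3)$, and indiscernibility gives
$$b(0,1)=b(3,4)=b(1,2).$$
But $\varphi(b,c_{u_1})$ is false for $b=b(0,1)$ and true for $b=b(1,2)$. This
proves the claim.

By the claim, $c_1\cap V_\alpha=c_0\cap V_\alpha=c_0$. Since $c_1\neq c_0$, we
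get $\rk(c_1)>\alpha$. So the ordinals $\alpha_\xi=\rk(c_\xi)$ are as
required. \hfill$\Box_{\ref{lem:least}}$

\bigskip\noindent
{\bf Proof of Theorem~\ref{thm:main}:} Suppose that no $\alpha<\kappa$ is
unfoldable. For each infinite $\alpha<\kappa$, choose $S_\alpha\subset
V_\alpha$ such that the extensions of $(V_\alpha,\in,S_\alpha)$ have bounded
height. (If $\alpha$ is not inaccessible, use Lemma~\ref{lem:inacc}.) Let
$\fA=(V_\kappa,\in,\lhd,F)$, where $\lhd$ is a well-ordering and
$F=\{(\alpha,x)\mid x\in S_\alpha\}$.

List the formulas as $\varphi_n$, $n<\omega$, so that the free variables of
$\varphi_n$ are among the first $n$. Colour each $n$-element subset of
$\kappa$ by the truth value in $\fA$ of $\varphi_n$ at its increasing
enumeration. A homogeneous set of type $\omega_1$ is indiscernible, since
short tuples can be padded from above. So Lemma~\ref{lem:least} gives an
increasing sequence $\langle\alpha_\xi\rangle$, indiscernible over $V_\alpha$,
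where $\alpha=\alpha_0$. Finite ordinals are definable, so $\alpha$ is
infinite.

Given $\lambda>\alpha$, apply Lemma~\ref{lem:stretch} to $\fA$ and
$A=V_\alpha$, obtaining $\fN$ and $d\geq\lambda$. For each $\varphi$, the
statement
$$a\mbox{ is from }V_y\mbox{ and }(V_y,\in,S_y)\models\varphi(a)$$
is a formula in $a$ and $y$ of the language of $\fA$. For $a$ from $V_\alpha$,
it holds of $y=\alpha$ in $\fA$ iff it holds of $y=d$ in $\fN$. That is,
$$(V_\alpha,\in,S_\alpha)\prec(V_d,\in,S_d)^{\fN}.$$
The structure on the right is transitive and has height $d\geq\lambda$. As
$\lambda$ was arbitrary, this contradicts the choice of $S_\alpha$.
\hfill$\Box_{\ref{thm:main}}$

\bigskip\noindent
{\bf Remark:} It would not suffice to have homogeneous sets of every countable
order type. Assume $V=L$. Let $\kappa$ be unfoldable, and suppose that $\rho$
is the least cardinal with $\rho\to(\xi)^{<\omega}_2$ for all $\xi<\omega_1$.
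An extension of $V_\kappa$ of height above $\rho^+$ is a level of $L$ which
recognises this property of $\rho$. By elementarity, $\rho<\kappa$. This is
the argument of [Vi~98, Proposition~2.4].

\section{Unfoldability and Embeddings.}

\noindent
The principle $(*)$ also produces embeddings. Here $j$ always denotes an
elementary embedding into a transitive set.

\begin{theorem}\label{thm:embed}
For $\kappa$ inaccessible and $\lambda\geq\kappa$, the following are
equivalent.
\begin{description}
\item[ i ] $\kappa$ is $(\lambda+1)$-unfoldable.
\item[ ii ] Every transitive $M$ with $|M|=\kappa\in M$ has a $j:M\to N$ with
$\crit(j)=\kappa$, $j(\kappa)>\lambda$ and $|N|=|\lambda|$.
\item[ iii ] Every transitive $M\models ZF^-$ with $|M|=\kappa\in M$ has a
$j:M\to N$ with $\crit(j)=\kappa$ and $j(\kappa)\geq\lambda$.
\end{description}
In particular, $\kappa$ is unfoldable iff {\bf iii} holds for all $\lambda$.
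\end{theorem}

\pf Assume {\bf i}, and fix $M$ and a bijection $f:\kappa\to M$. For each
infinite $\beta<\kappa$, take an elementary submodel of $M$ of size $|\beta|$
which includes $(\beta+1)\cup\{\kappa\}\cup f[\beta]$. Let $\pi_\beta$ collapse
it to a transitive set $M_\beta$, and put $g_\beta(\xi)=\pi_\beta(f(\xi))$ for
$\xi<\beta$. The map $G:\beta\mapsto(M_\beta,g_\beta)$ is a subset of
$V_\kappa$. Take an extension of $(V_\kappa,\in,G)$ which contains $\lambda$,
and set
$$(N,g)=\hat G(\lambda),\qquad j(f(\xi))=g(\xi)\quad(\xi<\kappa).$$
Each of the following statements about $(M_\beta,g_\beta)$ holds for all large
$\beta$. By $(*)$, each passes to $(N,g)$, with $\lambda$ in place of $\beta$.
\begin{itemize}
\item $M_\beta$ is transitive, $|M_\beta|=|\beta|$, and
$g_\beta:\beta\to M_\beta$.
\item $M_\beta\models\varphi(g_\beta(\xi_1),\dots,g_\beta(\xi_n))$, for fixed
$\varphi,\xi_1,\dots,\xi_n$ such that
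$M\models\varphi(f(\xi_1),\dots,f(\xi_n))$.
\item $g_\beta(\xi)=\eta$, for fixed $\xi,\eta<\kappa$ such that $f(\xi)=\eta$.
\item $g_\beta(\xi)$ is an ordinal above $\beta$, for the $\xi$ such that
$f(\xi)=\kappa$.
\end{itemize}
Thus $N$ is transitive of size $|\lambda|$, and $j$ is elementary, fixes the
ordinals below $\kappa$, and sends $\kappa$ above $\lambda$. This is {\bf ii},
which clearly implies {\bf iii}.

Assume {\bf iii}, and let $\fA=(V_\kappa,\in,S)$. Suppose that
$\fB\succeq\fA$ is transitive and of size $\kappa$. Take a transitive
$M\prec H(\kappa^+)$ of size $\kappa$ with $\kappa,V_\kappa,\fB\in M$, and
take $j$ as in {\bf iii}. Every nonempty $x\in V_\kappa$ is enumerated in $M$
by an ordinal below $\kappa$, so $j(x)=j[x]$. By induction, $j$ fixes
$V_\kappa$ pointwise. Hence $j(\fB)$ is transitive and $\fA\preceq j(\fB)$.

We use this twice. With $\fB=\fA$, it gives an extension of $\fA$ which
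contains $\kappa$. Collapsing a hull of $V_\kappa\cup\{\kappa\}$, we get such
an extension of size $\kappa$. With this one as $\fB$, the extension $j(\fB)$
contains $j(\kappa)\geq\lambda$. \hfill$\Box_{\ref{thm:embed}}$

\bigskip\noindent
{\bf Remark:} In [Vi~98, Theorem~4.1], condition {\bf iii} is paired with
$\lambda$-unfoldability, where we have $(\lambda+1)$-unfoldability. (The
meaning `height at least $\lambda$' is the one used in that proof and recorded
in [Ha~01].) This makes no difference to full unfoldability. The appendix,
which is not used above, shows that it makes no difference at any level
$\lambda$ with $\cof(\lambda)\neq\omega$, and that the original pairing can
fail when $\cof(\lambda)=\omega$.

\appendix
\section{Extensions of Height Exactly $\lambda$.}

\noindent
We first use the coding argument of [Vi~98]. It requires the extended code to
be well-founded, and this is where cofinality enters.

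\begin{proposition}
If $\kappa$ is $\lambda$-unfoldable, $\lambda\geq\kappa$ and
$\cof(\lambda)\neq\omega$, then $\kappa$ is $(\lambda+1)$-unfoldable.
\end{proposition}

\pf Given $S$, let $\fB$ be an extension of $(V_\kappa,\in,S)$ of size
$\kappa$. Choose an isomorphism $f:\fB\to(V_\kappa,E,T)$, and let $e$ be its
restriction to $V_\kappa$. Take an extension
$(N,\in,\hat S,\hat E,\hat T,\hat e)$ of $(V_\kappa,\in,S,E,T,e)$ of height at
least $\lambda$. If the height exceeds $\lambda$, we are done.

Otherwise $\lambda$ is a limit of uncountable cofinality, so every countable
subset of $N$ is included in some $x\in N$. By elementarity, the restriction
of $\hat E$ to $x$ has a rank function in $N$. Hence $\hat E$ is well-founded.
Let $\pi$ collapse $(N,\hat E,\hat T)$ to a transitive structure $\fB'$. Again
by elementarity, $\hat e$ is an isomorphism of $(N,\in)$ onto an
$\hat E$-transitive set, and it maps $o(N)$ onto the set of $\hat E$-members
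of $f(\kappa)$. So $\pi\circ\hat e$ is the identity on $N$. Thus
$\pi\circ f:\fB\to\fB'$ is elementary, fixes $V_\kappa$ pointwise, and sends
$\kappa$ to $\lambda$. So $\fB'$ is an extension of $(V_\kappa,\in,S)$ which
contains $\lambda$. \hfill$\Box$

\medskip\noindent
For the counterexample, we use this standard form of the ineffability of an
inaccessible $\theta$: whenever $S_\alpha\subset V_\alpha$ for $\alpha<\theta$,
some $S\subset V_\theta$ satisfies $S\cap V_\alpha=S_\alpha$ for stationarily
many $\alpha$.

\begin{proposition}\label{prop:fail}
If $V=L$ and there is an ineffable cardinal, then there are $\kappa<\lambda$
with $\cof(\lambda)=\omega$ such that $\kappa$ is $\lambda$-unfoldable but not
$(\lambda+1)$-unfoldable.
\end{proposition}

\pf Call $(\kappa,\lambda)$ {\bf tight} if $\kappa$ is inaccessible,
$\lambda>\kappa$ has cofinality $\omega$, and every $(V_\kappa,\in,S)$ has an
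extension of height exactly $\lambda$.

We first find a tight pair. Let $\theta$ be ineffable. For $\alpha<\theta$,
choose $S_\alpha$, if possible, so that $(V_\alpha,\in,S_\alpha)$ has no
extension with universe $V_\theta$; otherwise let $S_\alpha=\emptyset$.
Ineffability gives $S$ and an infinite $\kappa<\theta$ with
$(V_\kappa,\in,S_\kappa)\prec(V_\theta,\in,S)$. So no such choice was possible
at $\kappa$, and every $(V_\kappa,\in,R)$ extends to some
$(V_\theta,\in,\hat R)$. By Lemma~\ref{lem:inacc}, $\kappa$ is inaccessible.
For each $R$, the levels which are elementary in $(V_\theta,\in,\hat R)$ form
a club. These $2^\kappa$ clubs have a common point $\lambda>\kappa$ of
cofinality $\omega$.

Now fix a tight pair $(\kappa,\lambda)$ with $\kappa$ least, and suppose that
$V_\kappa$ has an extension $N$ containing $\lambda$. We show that $N$ has a
tight pair. Then so does $V_\kappa$, which is correct about tightness, and
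this contradicts minimality.

Every extension of height $\lambda$ has universe $L_\lambda$, and has
$S=\hat S\cap V_\kappa$ as an element. Hence $\lambda\geq\kappa^+$ and
$H(\kappa^+)\subset L_\lambda\subset N$. For $S\subset V_\kappa$, a
{\bf $\lambda$-system} is a nonempty set $W\subset L_\lambda$ of extensions of
$(V_\kappa,\in,S)$ such that, for every $\xi<\lambda$, each member of $W$ is
an elementary submodel of a member of height above $\xi$. We need three
observations.
\begin{description}
\item[ a ] Every $S$ has a $\lambda$-system. Let $C$ be the club of
$\beta<\kappa$ with $(V_\beta,\in,S\cap V_\beta)\prec(V_\kappa,\in,S)$. Extend
$(V_\kappa,\in,S,C)$ to $(L_\lambda,\in,\hat S,\hat C)$, and take the rank
initial segments of $(L_\lambda,\in,\hat S)$ at the points of $\hat C$ above
$\kappa$.
\item[ b ] Every $S$ has a $\lambda$-system in $N$. Start with all the
extensions that belong to $L_\lambda$. Repeatedly discard those which violate
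the defining condition, taking intersections at limit stages. This recursion
is absolute to $N\models ZFC$, and it ends with the largest $\lambda$-system.
\item[ c ] For any $\mu$ of cofinality $\omega$, a $\mu$-system yields an
extension of height $\mu$, as the union of an elementary $\omega$-chain.
\end{description}
If $\lambda$ has cofinality $\omega$ in $N$, then $(\kappa,\lambda)$ is tight
in $N$, by {\bf b} and by {\bf c} applied in $N$. Otherwise
$\cof^N(\lambda)>\kappa^+$. Indeed, $\cof^N(\lambda)$ has true cofinality
$\omega$, while the regular cardinals of $N$ up to $\kappa^+$ are truly
regular, because $H(\kappa^+)\subset N$.

In this case, work in $N$. Build an $\omega$-chain of models
$X_n\prec H(|\lambda|^+)$ of size $\kappa^+$ such that
$H(\kappa^+)\cup\{\lambda\}\subset X_0$ and $\sup(X_n\cap\lambda)\in X_{n+1}$.
These suprema are below $\lambda$. So the collapse of $\bigcup_nX_n$ sends
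$\lambda$ to an ordinal $\mu>\kappa$ of cofinality $\omega$. It fixes each
$S\subset V_\kappa$, and sends a $\lambda$-system for $S$ to a $\mu$-system
for $S$. By {\bf c}, the pair $(\kappa,\mu)$ is tight in $N$.
\hfill$\Box_{\ref{prop:fail}}$

\medskip\noindent
The ineffable cardinal served only to produce a tight pair, which suggests the
following

\begin{question}
What is the consistency strength of the existence of $\kappa<\lambda$ such
that $\kappa$ is $\lambda$-unfoldable but not $(\lambda+1)$-unfoldable?
\end{question}

\bigskip\noindent
{\Large\bf References.}
\begin{description}
\item[(Ba 77)] {\sc Baumgartner, J.} {\it Ineffability properties of cardinals
II}, in Logic, Foundations of Mathematics and Computability Theory, Reidel,
1977, 87--106.
\item[(CGHS 15)] {\sc Cody, B., Gitik, M., Hamkins, J.D., Schanker, J.}
{\it The least weakly compact cardinal can be unfoldable, weakly measurable
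and nearly $\theta$-supercompact}, Arch. Math. Logic 54, 2015;
arXiv:1305.5961.
\item[(Do 82)] {\sc Dodd, A.} {\it The Core Model}, London Math. Soc. Lecture
Note Series 61, 1982.
\item[(DzHa 06)] {\sc D\v zamonja, M., Hamkins, J.D.} {\it Diamond (on the
regulars) can fail at any strongly unfoldable cardinal}, Ann. Pure Appl. Logic
144, 2006; arXiv:math/0409304.
\item[(EhMo 56)] {\sc Ehrenfeucht, A., Mostowski, A.} {\it Models of axiomatic
theories admitting automorphisms}, Fund. Math. 43, 1956, 50--68.
\item[(GiWe 11)] {\sc Gitman, V., Welch, P.} {\it Ramsey-like cardinals II},
J. Symbolic Logic 76, 2011; arXiv:1104.4448.
\item[(Ha 01)] {\sc Hamkins, J.D.} {\it Unfoldable cardinals and the GCH},
J. Symbolic Logic 66, 2001, 1186--1198; arXiv:math/9909029.
\item[(Ka 03)] {\sc Kanamori, A.} {\it The Higher Infinite}, second edition,
Springer, 2003.
\item[(KeMo 68)] {\sc Keisler, H.J., Morley, M.} {\it Elementary extensions of
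models of set theory}, Israel J. Math. 6, 1968, 49--65.
\item[(ShWe 11)] {\sc Sharpe, I., Welch, P.} {\it Greatly Erd\H{o}s cardinals
with some generalizations to the Chang and Ramsey properties}, Ann. Pure Appl.
Logic 162, 2011, 863--902.
\item[(Si 71)] {\sc Silver, J.} {\it Some applications of model theory in set
theory}, Ann. Math. Logic 3, 1971, 45--110.
\item[(Vi 98)] {\sc Villaveces, A.} {\it Chains of end elementary extensions
of models of set theory}, J. Symbolic Logic 63, 1998, 1116--1136;
arXiv:math/9611209.
\item[(We 04)] {\sc Welch, P.} {\it On unfoldable cardinals, $\omega$-closed
cardinals, and the beginning of the inner model hierarchy}, Arch. Math. Logic
43, 2004, 443--458.
\end{description}

\end{document}
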